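\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Non-linear inhibitory responses need not cost accuracy\\ in collective decision-making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stop signals allow a swarm to break a deadlock between similar options. In a model of honeybee house-hunting, non-linear responses to these signals have been found numerically to strengthen consensus and shorten deliberation, but to select the best option less often than a linear response. We prove that this cost can be avoided in large swarms choosing between options of close quality. For two options, a single response that does not depend on the qualities improves consensus, speed and accuracy together, at every quality for which linear inhibition produces a majority. For any number of options, a response matched to the typical quality reaches the largest possible consensus and any prescribed accuracy in a time that stays bounded as the swarm grows. For two options, this time is asymptotically within a factor of two of the shortest deadline that any stop-signal protocol can meet.
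\end{abstract}

\section{Introduction}

Honeybee scouts that advertise one nest site send stop signals to scouts that advertise another~\cite{seeley}. This \emph{cross-inhibition} resolves deadlocks between similar sites, and it is a standard component of decision models for insects and robots~\cite{pais,reina17}. It also amplifies whichever option happens to be ahead. Its benefits are therefore usually weighed against a loss of accuracy~\cite{reina23}.

March-Pons, Pastor-Satorras and Miguel~\cite{source} replaced the usual linear response to stop signals by sigmoidal ones, in the model of List, Elsholtz and Seeley~\cite{list,galla}. Their numerical study, which is the closest work to ours, found stronger consensus and faster decisions, with a lower probability of choosing the better site. Related compromises have been reported since. Zakir \emph{et al.}~\cite{zakir} find that asocial behavior can make cross-inhibition more accurate, while larger amounts of it reduce cohesion. Kong \emph{et al.}~\cite{kong} find a drop in accuracy under strong social feedback in several models. Earlier, Talamali \emph{et al.}~\cite{talamali} improved accuracy by letting the interaction strength vary in time, which requires the agents to keep a clock.

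Here we ask whether a fixed, memoryless response can improve all three measures, and how far the improvement can go. We keep the model of Ref.~\cite{source} and change only the response function. Three known ideas guide the analysis. Branch selection near an instability is governed by a Gaussian signal-to-noise ratio and takes a logarithmic time~\cite{kondepudi,kifer}. Competing accumulators integrate evidence best when inhibition balances leakage~\cite{bogacz,marshall}. Finally, competition is more reliable when it is delayed~\cite{talamali}.

We first derive the error probability and decision time for a general smooth response. We then construct two responses that remove the accuracy cost. One needs no knowledge of the qualities. The other is tuned to the typical quality and outperforms every fixed smooth response, including the sigmoids of Ref.~\cite{source}. Lastly, we bound the performance of all stop-signal protocols, including time-varying ones. Proofs are given in Methods.

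\section{Results and discussion}

\subsection{Model}

A swarm of $N$ bees chooses among $k\ge2$ sites with qualities $q_\alpha=1/r_\alpha$. A fraction $f_\alpha$ is committed to site $\alpha$, and $f_0=1-\sum_{\alpha\ge1}f_\alpha$ is uncommitted. Initially $f_0=1$. The interdependence is $\lambda\in(0,1)$. As in the figures of Ref.~\cite{source}, all sites have the same discovery probability $\pi>0$, and we write $\gamma=(1-\lambda)\pi$.

An uncommitted bee commits to $\alpha$ at rate $\gamma+\lambda f_\alpha$. A bee committed to $\alpha$ abandons it at rate $r_\alpha$ and is stopped at rate $\sum_{\beta\ne\alpha}s(f_\beta)$, where the sum runs over sites. The drift of this Markov chain gives the mean-field equations
\begin{equation}
\dot f_\alpha=f_0(\gamma+\lambda f_\alpha)-r_\alpha f_\alpha-f_\alpha\sum_{\beta\neq\alpha}s(f_\beta).
\label{eq:model}
\end{equation}
A \emph{response} is a non-decreasing function $s:[0,1]\to[0,\lambda']$, where $\lambda'>0$ is the inhibition intensity. In the notation of Ref.~\cite{source}, $s=\lambda'\sigma$.

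Site $k$ is the best one, and $\delta=\min_{\beta<k}(r_\beta-r_k)>0$. All limits refer to large swarms and close qualities:
\begin{equation}
N\to\infty,\qquad r_\alpha\to r=1/q>0,\qquad \theta:=\sqrt N\,\delta\ \text{ bounded away from }0.
\label{eq:regime}
\end{equation}
No other relation between $N$ and $\delta$ is imposed. Bounded $\theta$ gives errors of order one, and $\theta\to\infty$ gives exponentially rare errors. Because every such sequence is allowed, our strict comparisons of error probabilities also hold for fixed, sufficiently close qualities and all large $N$.

\subsection{Non-linear cross-inhibition responses}

We call a response \emph{smooth} if it is $C^2$. Examples are the linear response $s=\lambda'f$ and the sigmoids $\lambda'/(1+e^{-a(f-x_0)})$ and $\lambda'f/(1+e^{-a(f-x_0)})$ of Ref.~\cite{source}. We introduce two further families.

The \emph{quality-blind response} is the smooth function
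\begin{equation}
\begin{split}
s(f)&=[1-H(f)]\,\bigl[\lambda'f-\epsilon(\xi(f)-\eta f)\bigr]+\lambda'H(f),\\
\xi(f)&=f\,(\gamma+Lf^2)^{-\lambda/L},\qquad L=\lambda'+2\lambda .
\end{split}
\label{eq:blind}
\end{equation}
Here $\epsilon,\eta>0$ are small, and $H$ rises smoothly and monotonically from $0$ to $1$ on an interval $[z_1,z_2]$ just below $1/2$. This response discounts sparse signals and saturates when the senders form a majority.

The \emph{ramp response}, with $0<x_0\le x_1<1/k$, is
\begin{equation}
s(f)=\begin{cases}
0,& f<x_0,\\
\gamma\left[\dfrac1{x_0}-\dfrac1f-k\ln\dfrac f{x_0}\right],& x_0\le f<x_1,\\
\lambda',& f\ge x_1 .
\end{cases}
\label{eq:ramp}
\end{equation}
For $x_0=x_1$ it is a step. Let $g(m)=(1-km)(\lambda+\gamma/m)$, which is strictly decreasing, and define $\hat m\in(0,1/k)$ by $g(\hat m)=r$. We use the ramp when
\begin{equation}
g(x_0)-\lambda'<r<g(x_1)-(k-1)s(x_1^-).
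\label{eq:range}
\end{equation}
It is then a response, because $s(x_1^-)\le g(x_0)-g(x_1)<\lambda'$.

\subsection{Fixed point analysis}

In this subsection all rates equal $r$. The mean-field trajectory starting at $f_0=1$ is symmetric, $f_\alpha=m(t)$, with
\begin{equation}
\dot m=F(m):=m\,[g(m)-r-(k-1)s(m)],\qquad m(0)=0 .
\label{eq:m}
\end{equation}
For a smooth response, $m$ increases to the unique zero $m^*\le\hat m$ of $F$, and $F'(m^*)<0$. A small difference between two options grows at rate $A$ and receives noise of intensity $B/N$, where
\begin{equation}
\begin{split}
A(m)&=\lambda(1-km)-r-(k-1)s(m)+ms'(m),\\
B(m)&=2m\,[g(m)+r+(k-1)s(m)].
\end{split}
\end{equation}
We call a smooth response \emph{decisive} if $A^*:=A(m^*)>0$. If $A^*<0$, the symmetric state is a stable deadlock.

A \emph{decided state} is a fixed point with a single leading option, and its \emph{consensus} $f^*$ is the leader's fraction. Put
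\[
u(x)=\frac{rx}{\gamma+\lambda x},\qquad y(x)=\left[\frac1x+\frac{\lambda'}{\gamma u(x)}\right]^{-1}.
\]
Both functions increase from zero. Hence $x+u(x)+(k-1)y(x)=1$ has a unique root $f_{\max}\in(0,1)$.

\begin{proposition}\label{prop}
For every response and every decided state, $f^*\le f_{\max}$. Equality holds if and only if $s=\lambda'$ at the leader's fraction and $s=0$ at the fraction of every other option.
\end{proposition}

The linear response and the sigmoids are positive for $f>0$, so they fall short of this ceiling. For $k=2$ the linear response has
\begin{equation}
f^*_{\rm lin}=\tfrac12\left[1-r/\lambda+\sqrt{(1-r/\lambda)^2-4\gamma r/(\lambda\lambda')}\right]
\label{eq:flin}
\end{equation}
whenever a decided state exists. It produces a majority, $f^*_{\rm lin}\ge1/2$, exactly when
\[
q\ge q_0:=\frac{2\lambda'+4\gamma}{\lambda\lambda'} .
\]

\subsection{Performance measures}

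The \emph{decision time} $\tau$ is the first time at which one option leads all others by a fixed margin $\Delta>0$. It plays the role of the settling time in Ref.~\cite{source}. The \emph{accuracy} $P$ is the probability that this option is the best one. For smooth responses, $\Delta$ may be any number below the leads of the decided states. For ramps, it may be any number below $f_{\max}-y(f_{\max})$.

Along the solution of Eq.~\eqref{eq:m}, let $W(t)=\exp[-\int_0^tA\,dt']$ and define the \emph{sensitivity}
\begin{equation}
S(T)=\frac{\mu(T)}{\sqrt{V(T)}},\qquad \mu(T)=\int_0^TWm\,dt,\qquad V(T)=\int_0^TW^2B\,dt .
\end{equation}
We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{th:smooth}
Let $k=2$. For every decisive smooth response, $S:=S(\infty)$ is finite,
\[
1-P=\Phi\bigl(-(S+o(1))\,\theta\bigr),\qquad\text{and}\qquad \frac{\tau}{\ln(1/\delta)}\to\frac1{A^*}\ \text{ in probability}.
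\]
\end{theorem}

The performance of a smooth response is thus described by $f^*$, $A^*$ and $S$. Our first main result is that all three can be raised above their linear values without knowing the qualities.

\begin{theorem}\label{th:blind}
Let $k=2$. For every $\lambda$, $\pi$ and $\lambda'$ there is one response of the form~\eqref{eq:blind} such that, for all $q\ge q_0$ and all of its decided states,
\[
f^*>f^*_{\rm lin},\qquad A^*>A^*_{\rm lin}>0,\qquad S>S_{\rm lin}.
\]
\end{theorem}

For the parameters $\lambda=0.6$, $\pi=0.1$, $\lambda'=1$ used in Ref.~\cite{source}, this covers all $q\ge3.6$. The proof is perturbative, so the gains in $A^*$ and $S$ are strict but may be small.

Large gains are possible when the typical quality is known. To see why, set $w=Wm$ and $b=B/m^2$. Then
\begin{equation}
\mu=\int w\,dt,\qquad V=\int w^2b\,dt,\qquad \frac{\dot w}{w}=\frac{\gamma(1-km)}{m}-ms'(m).
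\label{eq:w}
\end{equation}
The function $w(t)$ is the weight that the swarm gives to evidence gathered at time $t$. Spontaneous discovery makes $w$ grow, so that early evidence is forgotten. The slope of the response makes $w$ decay, so that late evidence is ignored. On the ramp~\eqref{eq:ramp} the two effects cancel exactly. The slow rise of $m$ then serves as a clock, and the jump at $x_1$ ends the deliberation.

\begin{theorem}\label{th:ramp}
Let $k\ge2$, and let $\lambda,\pi,\lambda',r$ be arbitrary.

(a) Take a ramp satisfying Eq.~\eqref{eq:range}, and let $T$ be the time at which $m$ reaches $x_1$. There is a constant $T'$ such that, with probability at least
\[
1-(k-1)\,\Phi\bigl(-(S(T)-o(1))\,\theta\bigr),
\]
the best option is chosen by time $T+T'$. The mean-field trajectory that the swarm follows converges to a state with $f^*=f_{\max}$. For $k=2$, moreover, $1-P=\Phi(-(S(T)+o(1))\theta)$ and $\Pr(\tau\le T+T')\to1$.

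(b) For every sufficiently large $T$ there is such a ramp, with $T'$ independent of $T$, for which
\begin{equation}
S(T)^2=\frac{\hat m}{4r}\,T-O(\ln T).
\label{eq:frontier}
\end{equation}
No ramp or smooth response has $S(T)^2>\hat mT/(4r)$.
\end{theorem}

Theorems~\ref{th:smooth} and~\ref{th:ramp} allow a comparison, for $k=2$, with any fixed decisive smooth response. A suitable ramp has an error probability smaller by any prescribed factor. Its consensus is at least as large, and strictly larger than that of the linear and sigmoidal responses. Its decision time is shorter by a diverging factor, of order $\ln(1/\delta)$. The combined score $f^*P/\tau$, modeled on that of Ref.~\cite{source}, improves by a factor of the same order.

The sloping part of the ramp is needed for this. For a step, $w$ grows exponentially at late times, so $S(T)$ stays bounded however close the threshold is to $\hat m$.

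Steps nevertheless show how the reported trade-off arises. Take $\lambda=0.6$, $\pi=0.1$, $\lambda'=1$ and $q=10$. The linear response has $0.69<S<1.04$ (see Methods). A step at $0.3$, the threshold of the sharp sigmoids in Ref.~\cite{source}, has $S\approx0.52$ and is less accurate. A step at $0.42$ has $S\approx1.29$, and it beats the linear response on all three measures in the limit~\eqref{eq:regime}.

Finally, we ask how much more could be gained from clocks, memory or central control. A \emph{protocol} sets the stopping rate of each option, in $[0,\lambda']$, as any function of time, of the swarm's past and of independent randomness. It may use the two quality values, but it is not told which site has which.

\begin{theorem}\label{th:limit}
Let $k=2$ and fix a deadline $T$. For every protocol, possibly depending on $N$, the probability of not having chosen the better site by time $T$, averaged over the two assignments of qualities, is at least
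\[
\Phi\Bigl(-(1+o(1))\,\theta\sqrt{\hat mT/(2r)}\Bigr).
\]
\end{theorem}

Any protocol therefore needs a deadline of at least $2rS^2/\hat m$ to reach sensitivity $S$. By Eq.~\eqref{eq:frontier}, the memoryless ramp needs $4rS^2/\hat m+O(\ln S)$.

\section{Conclusions}

In this model, the accuracy cost of non-linear inhibition depends on the shape of the response and can be removed. One quality-independent response outperforms linear inhibition on consensus, speed and accuracy wherever the latter yields a majority. A response that first cancels the loss of evidence and then saturates attains the consensus ceiling for any number of options. For two options, its deliberation time at high sensitivity is within a factor of two of the limit for all protocols.

The results are asymptotic and assume a well-mixed swarm with equal discovery probabilities. We have not estimated the swarm size at which they set in, and it may be large for comparisons with very steep sigmoids. By continuity, a given ramp keeps its advantage on an open interval of qualities that does not depend on $N$, but higher sensitivity requires finer tuning. Whether any memoryless rule can close the remaining factor of two is open.

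\section{Methods}

\subsection{Fixed points}

\noindent\textbf{Proof of Proposition~\ref{prop}.} At a fixed point all fractions, including $f_0$, are positive, and
\[
\gamma f_0/f_\alpha+\lambda f_0=r+\sum_{\beta\ne\alpha}s(f_\beta).
\]
Let $x$ be the leader's fraction. Its equation gives $f_0\ge u(x)$, with equality exactly when $s$ vanishes at all rival fractions. Subtracting it from the equation of a rival $\beta$ gives
\[
\gamma f_0(1/f_\beta-1/x)=s(x)-s(f_\beta)\le\lambda',
\]
so $f_\beta\ge y(x)$. Summing gives $1\ge x+u(x)+(k-1)y(x)$, that is, $x\le f_{\max}$. Equality holds exactly when all these inequalities are equalities. \qed

\medskip
\noindent\textbf{Two options.} At a decided state with fractions $x>y$, we subtract the two equations before and after dividing them by $x$ and $y$. This gives
\begin{equation}
\lambda f_0=r-\frac{ys(x)-xs(y)}{x-y},\qquad \gamma f_0=xy\,\frac{s(x)-s(y)}{x-y}.
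\label{eq:two}
\end{equation}
For the linear response, $x+y=1-r/\lambda$ and $xy=\gamma r/(\lambda\lambda')$, which yields Eq.~\eqref{eq:flin}. The condition $(1/2-x)(1/2-y)\le0$ is $q\ge q_0$. In that range $F((x+y)/2)=-\lambda'(x-y)^2/4<0$. Hence $m^*<(x+y)/2$ and $A^*_{\rm lin}=\lambda(1-2m^*)-r>0$. This remains true at $r=0$.

\subsection{Fluctuations around the symmetric trajectory}

An event is \emph{negligible} if, for every $K$, its probability is eventually below $e^{-K\theta^2}$. Such events do not affect the formulas in the theorems. Events of probability $O(e^{-cN})$ are negligible, because $\delta\to0$. The letters $c,C$ denote positive constants independent of $N$.

Each $f_\alpha$ is its integrated drift plus a martingale $M_\alpha$, with jumps $\pm1/N$ occurring at total rate $O(N)$. For $|z|\le1$, the process $\exp(zNM_\alpha-Cz^2Nt)$ is therefore a supermartingale. The maximal inequality with $z=\pm v/C$ gives
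\begin{equation}
\Pr\bigl(|M_\alpha(t_0+t)-M_\alpha(t_0)|\ge u+vt\ \text{for some }t\ge0\bigr)\le2e^{-cNuv}
\label{eq:line}
\end{equation}
for $u>0$ and $0<v\le1$, conditionally on the past at any stopping time $t_0$. Together with Gronwall's inequality, this gives the usual fluid limit~\cite{kurtz} in the following form. Where the drift is Lipschitz, the chain stays within $o(1)$ of the equal-rate mean-field solution on bounded time intervals, outside a negligible event. We refer to this as \emph{tracking}.

We also use a standard tail estimate. Suppose that $\ln\mathrm E\,e^{zX}=\theta^2(c_1z+c_2z^2/2+o(1))$ for every real $z$, with $c_2>0$. Then for $x<c_1$,
\begin{equation}
\Pr(X\le x\theta^2)=\Phi\bigl(-\theta\,(c_1-x+o(1))/\sqrt{c_2}\bigr).
\label{eq:tail}
\end{equation}
Along subsequences on which $\theta$ converges, this follows from convergence of moment generating functions. Along those with $\theta\to\infty$, it is the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{dz}.

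\begin{lemma}\label{lem}
Let $s$ be Lipschitz and piecewise $C^1$. Fix $T>0$ and $\beta<k$, put $d=f_k-f_\beta$, and let $\delta,\theta$ refer to this pair. For $x<\mu(T)$,
\[
\Pr\bigl(W(T)d(T)\le x\delta\bigr)=\Phi\Bigl(-\theta\,\frac{\mu(T)-x+o(1)}{\sqrt{V(T)}}\Bigr).
\]
The same holds with $d(\zeta)$ in place of $d(T)$, for any random time with $\zeta=T+o(1)$ outside a negligible event. Also, $d(T)/\delta$ is bounded in probability.
\end{lemma}

\begin{proof}
Let $\bar f=(f_k+f_\beta)/2$ and $M=M_k-M_\beta$. The drift of $d$ is exactly $\mathcal A\,d+\delta\bar f$, where
\[
\mathcal A=\lambda f_0-\frac{r_k+r_\beta}2-\sum_{\alpha\ne k,\beta}s(f_\alpha)-\frac{s(f_k)+s(f_\beta)}2+\bar f\,\frac{s(f_k)-s(f_\beta)}{f_k-f_\beta}.
\]
The quotient is read as a right derivative when $d=0$. Let $N\mathcal B$ be the total jump rate of $d$. Both $\mathcal A$ and $\mathcal B$ are bounded. Since $m$ meets the kinks of $s$ at finitely many times, tracking gives $\int_0^T(|\mathcal A-A|+|\mathcal B-B|)\,dt=o(1)$ outside a negligible event.

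Gronwall's inequality gives $\sup|d|\le C(\delta+\sup|M|)$ on $[0,T+1]$. By Eq.~\eqref{eq:line}, the event $\sup|M|>K_N\delta$ is negligible for every sequence $K_N\to\infty$, however slow. This proves the last claim. It also shows that, outside a negligible event,
\[
W(T)d(T)=\int_0^TW\bigl[(\mathcal A-A)d+\delta\bar f\,\bigr]dt+Y=\delta\mu(T)+Y+o(\delta),\qquad Y=\int_0^TW\,dM .
\]

For fixed $z$, the exponential martingale $\mathcal E=\exp(zN\delta Y-R)$ has mean one and compensator
\[
R=\tfrac12z^2\theta^2(1+O(\delta))\int_0^TW^2\mathcal B\,dt .
\]
We have $0\le R\le C\theta^2$ and $\mathrm E\,\mathcal E^2\le e^{C\theta^2}$. By the Cauchy--Schwarz inequality, a negligible event contributes $o(1)$ to both $\mathrm E\,\mathcal E$ and $\mathrm E[\mathcal Ee^R]$. Hence $\ln\mathrm E\,e^{zN\delta Y}=\theta^2(z^2V(T)/2+o(1))$, and Eq.~\eqref{eq:tail} proves the formula.

Finally, consider a deterministic window of length $o(1)$ around $T$. Apply Eq.~\eqref{eq:line} with $u=\varepsilon\delta$, for arbitrary $\varepsilon>0$, and $v=K_N\delta$, with $K_N\to\infty$ slowly. The drift of $d$ is $O(K_N\delta)$, so $d$ varies by $o(\delta)$ on the window outside a negligible event. This gives the statement for $\zeta$.
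\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th:smooth}.} Since $A^*>0$, $W$ decays exponentially and $\mu,V$ converge. Fix a small $\eta>0$, take $T$ large, and put $K=\eta/W(T)$. We show that a lead $|d(T)|\ge K\delta$ is rarely overturned.

Fix small $\varepsilon>0$ and $\omega\in(0,\Delta)$. By Eq.~\eqref{eq:line}, except with conditional probability $4e^{-c\varepsilon^2K^2\theta^2}$, both martingales change by at most $\varepsilon K\delta(1+t)$ between $T$ and $T+t$, for all $t$. This is $o(1)$ for $t=O(\ln(1/\delta))$. While $|d|\le\omega$, the drift of $\bar f$ is $F(\bar f)+O(\omega)$. As $F'(m^*)<0$, it follows that $\bar f=m^*+O(\omega)$ and $\mathcal A=A^*+O(\omega)$ during that time. Variation of constants and integration by parts give
\[
d(T+t)=\exp\Bigl(\int_T^{T+t}\mathcal A\,dt'\Bigr)\bigl[d(T)+O\bigl((1+\varepsilon K)\delta\bigr)\bigr].
\]
For small $\varepsilon$ and large $K$, the bracket lies between $d(T)/2$ and $3d(T)/2$. So $|d|$ reaches $\omega$ with unchanged sign, after a time $\ln(1/|d(T)|)/(A^*+O(\omega))+O(1)$.

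The mean-field system is planar and competitive, meaning that $\partial\dot f_\alpha/\partial f_\beta\le0$ for $\alpha\neq\beta$. Every bounded trajectory of such a system converges to a fixed point~\cite[Chapter 3]{smith}. The diagonal is invariant, and its only fixed point repels transversally. A trajectory starting at $|d|=\omega$ therefore converges to a decided state on the same side. By compactness it passes $|d|=\Delta$ within a bounded time, and the chain tracks it.

Lemma~\ref{lem} with $x=\pm\eta$ now gives, up to negligible terms,
\[
\bigl(1-4e^{-c\varepsilon^2K^2\theta^2}\bigr)\,\Phi_+\le1-P\le\Phi_-+4e^{-c\varepsilon^2K^2\theta^2},\qquad
\Phi_\pm=\Phi\Bigl(-\theta\,\frac{\mu(T)\pm\eta+o(1)}{\sqrt{V(T)}}\Bigr).
\]
Letting $T\to\infty$, so that $K\to\infty$, and then $\eta\to0$ proves the error formula. By the lemma, $|d(T)|/\delta$ lies between $K$ and a larger constant with probability as close to one as we wish. Letting $\omega\to0$ gives the limit of $\tau/\ln(1/\delta)$. \qed

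\subsection{Analysis of the quality-blind response}

We prove Theorem~\ref{th:blind}. We work on the compact range $0\le r\le1/q_0$, on which $A^*_{\rm lin}>0$. First consider $s=\lambda'f-\epsilon\xi$. Uniformly for small $\epsilon$, $W$ decays exponentially, $\partial_\epsilon m$ is bounded because $F'(m^*)<0$, and $\partial_\epsilon\ln W=O(t)$. We may therefore differentiate under the integrals, and $\partial_\epsilon S$ and $\partial_\epsilon A^*$ are continuous in $(r,\epsilon)$. The same holds for any smooth perturbation in place of $\xi$.

\medskip
\noindent\textbf{Variational equations.} At $\epsilon=0$ put
\[
\rho=\partial_\epsilon\ln m,\qquad \varphi=\partial_\epsilon\ln w,\qquad \Gamma=\frac\gamma m+Lm,\qquad p=\frac{\gamma+\lambda'm^2}{\gamma+Lm^2}.
\]
The function $p\in(0,1)$ decreases in time, and $(1-p)\Gamma=2\lambda m$. Differentiating Eqs.~\eqref{eq:m} and~\eqref{eq:w} gives
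\begin{equation}
\dot\rho=\xi-\Gamma\rho,\qquad \dot\varphi=m\xi'-p\Gamma\rho,\qquad \partial_\epsilon A^*=(p\xi-m\xi')\big|_{m^*}.
\label{eq:var}
\end{equation}
The last identity uses $A^*=-\lim_{t\to\infty}\dot w/w$. Here $\rho(0^+)=0$, and $\rho>0$ afterwards. The function $\xi$ in Eq.~\eqref{eq:blind} solves $m\xi'=p\xi$. Hence $\dot\varphi=p\dot\rho$, and $\partial_\epsilon A^*=0$ for every $r$. We show that $\partial_\epsilon S>0$.

\medskip
\noindent\textbf{The noise decreases.} The quantity
\[
G=\Gamma+\dot m/m=2\gamma/m+\lambda-2\gamma-r
\]
satisfies $G\ge\Gamma$ and decreases in time. So $\bar\rho=\xi/(pG)$ obeys
\[
\dot{\bar\rho}+\Gamma\bar\rho\ge(p\,\dot m/m+\Gamma)\bar\rho\ge pG\bar\rho=\xi .
\]
Comparison with Eq.~\eqref{eq:var} gives
\begin{equation}
p\rho\le\xi/G\le\xi/\Gamma .
\label{eq:rho}
\end{equation}
It follows that $\dot\rho\ge-(1-p)\Gamma\rho=-2\lambda m\rho\ge mg'\rho$. Since $g+r+s=2g-\dot m/m$, we get $\partial_\epsilon(g+r+s)=2mg'\rho-\dot\rho\le0$. As $b=2(g+r+s)/m$, this yields
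\begin{equation}
\partial_\epsilon\ln b\le-\rho .
\label{eq:db}
\end{equation}

\noindent\textbf{The change of weights is nearly increasing.} The ratio $\xi/G$ increases in time. By Eq.~\eqref{eq:rho}, $\xi/\Gamma\ge p(t)\rho(t)$ at all times after $t$. Since $\rho$ increases whenever it is below $\xi/\Gamma$, it never falls below $p(t)\rho(t)$ after time $t$. For $t'>t$, the second mean value theorem gives $t''\in[t,t']$ with
\[
\varphi(t')-\varphi(t)=\int_t^{t'}p\,d\rho=p(t)\,[\rho(t'')-\rho(t)]\ge-p(t)[1-p(t)]\rho(t)\ge-\rho(t)/4 .
\]
The non-decreasing function $\underline\varphi(t)=\inf_{t'\ge t}\varphi(t')$ thus satisfies
\begin{equation}
\underline\varphi\le\varphi\le\underline\varphi+\rho/4 .
\label{eq:phi}
\end{equation}

\noindent\textbf{The linear response overweights early evidence.} We claim that $h=wb=2W(g+r+\lambda'm)$ decreases in time. For the linear response $A\ge A^*>0$, and
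\[
\dot h/(2W)=-A\,(g+r+\lambda'm)+(g'+\lambda')\dot m .
\]
This is negative if $g'+\lambda'\le0$. Otherwise $\lambda'm>\gamma/m$, so $\dot m/m=A+\gamma(1-2m)/m-\lambda'm<A$. The last term is then below $\lambda'mA$, and the claim follows.

Let $\langle\cdot\rangle$ be the average with density $w/\mu$ on $(0,\infty)$. Since $h$ decreases and $\underline\varphi$ does not, Chebyshev's integral inequality gives $\langle h\underline\varphi\rangle\le\langle h\rangle\langle\underline\varphi\rangle$. With Eqs.~\eqref{eq:db} and~\eqref{eq:phi},
\[
\partial_\epsilon\ln S^2=2\langle\varphi\rangle-\frac{\langle h(2\varphi+\partial_\epsilon\ln b)\rangle}{\langle h\rangle}
\ge2\langle\underline\varphi\rangle-\frac{\langle h(2\underline\varphi-\rho/2)\rangle}{\langle h\rangle}
\ge\frac{\langle h\rho\rangle}{2\langle h\rangle}>0 .
\]

\noindent\textbf{Speed and accuracy together.} Replace $\xi$ by $\xi-\eta f$, and call the result $s_\epsilon$. First derivatives are linear in the perturbation. So for small $\eta>0$, $\partial_\epsilon S$ stays positive on the whole compact range of $r$. Equation~\eqref{eq:var} now gives $\partial_\epsilon A^*=\eta(1-p)m^*>0$. By compactness, every small $\epsilon>0$ gives $S>S_{\rm lin}$ and $A^*>A^*_{\rm lin}$ on the whole range. For small $\eta$ and $\epsilon$, the function $s_\epsilon$ is also increasing, with $0\le s_\epsilon\le\lambda'f$.

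For the linear response $F(1/2)<0$. We may thus fix $z_1<z_2<1/2$ with $m^*<z_1$ for all $r$ in the range and all small $\epsilon$. Equation~\eqref{eq:blind} then defines a smooth response $s\ge s_\epsilon$ that equals $s_\epsilon$ on $[0,z_1]$. It has the same $S$ and $A^*$ as $s_\epsilon$.

\medskip
\noindent\textbf{Consensus.} Let $r>0$ and take a decided state $x>y$. Since $f_0<1-2y$ and $s(x)\ge s(y)$, the equation for $y$ gives $g(y)-r-s(y)>0$. So $y<m^*<z_1$. Using $s(y)=s_\epsilon(y)$ and $s(x)\ge s_\epsilon(x)$ in Eq.~\eqref{eq:two}, we obtain
\[
x+y\ge1-r/\lambda-O(\epsilon),\qquad xy\le\gamma r/(\lambda\lambda')+O(\epsilon),
\]
uniformly in $r$. Now $2x=x+y+\sqrt{(x+y)^2-4xy}$ and $f^*_{\rm lin}\ge1/2$. Hence $x>z_2$ for small $\epsilon$. But then $s(x)=\lambda'>\lambda'x$, while $s(y)\le\lambda'y$. Equation~\eqref{eq:two} now gives the two inequalities strictly and without error terms. Therefore $x>f^*_{\rm lin}$. \qed

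\subsection{Analysis of the ramp response}

We prove Theorem~\ref{th:ramp}.

\medskip
\noindent\textbf{Reaching the jump.} Let $s^c$ equal $s$ below $x_1$ and $s(x_1^-)$ from $x_1$ on. The chains with responses $s$ and $s^c$ agree until the first time $\zeta$ at which some option reaches $x_1$. By Eq.~\eqref{eq:range}, the symmetric trajectory for $s^c$ crosses $x_1$ at time $T$ with positive speed. Outside a negligible event, $\zeta=T+o(1)$ and all committed fractions at time $\zeta$ are $x_1+o(1)$.

Fix a small $\eta>0$ and put $\ell=\eta\delta$. By Lemma~\ref{lem} and a union bound, the best option leads all others by $\ell$ at time $\zeta$, except with probability at most
\[
(k-1)\,\Phi\bigl(-(S(T)-O(\eta)-o(1))\theta\bigr).
\]

\noindent\textbf{Keeping the lead.} Suppose that some option leads all others by $\ell$ at time $\zeta$. It is then at or above $x_1$. Its rivals are below $x_1-\ell/2$, since $N\ell\to\infty$. In a small fixed neighborhood $U$ of $(x_1,\dots,x_1)$, Eq.~\eqref{eq:range} gives two bounds. The leader's drift is at least $c$ while all rivals are below $x_1$. Each rival's drift is at most $-c$ while the leader is at or above $x_1$.

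Fix a small $\varepsilon<c/2$. By Eq.~\eqref{eq:line}, all martingales change by at most $\varepsilon(\ell+t)$ between $\zeta$ and $\zeta+t$, except with probability exponentially small in $N\ell$. This is negligible, since $N\ell/\theta^2=\eta/\delta\to\infty$. Until the chain leaves $U$ or a rival reaches $x_1$, the leader is at least $x_1+ct/2-\varepsilon\ell$. It is therefore at or above $x_1$ for $t\ge t_1=2\varepsilon\ell/c$. Each rival is then at most
\[
x_1-\ell/2+Ct_1+\varepsilon\ell-ct/2<x_1 .
\]
So no rival reaches $x_1$ while the chain is in $U$.

Apart from a time $t_1=o(1)$, the drift in $U$ is thus that of a Lipschitz system in which the leader's signal is frozen at $\lambda'$. The chain tracks its solution, in which all rivals are equal:
\begin{equation}
\begin{split}
\dot x&=f_0(\gamma+\lambda x)-rx-(k-1)x\,s^c(y),\\
\dot y&=f_0(\gamma+\lambda y)-ry-y\,[\lambda'+(k-2)s^c(y)],
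\end{split}
\label{eq:frozen}
\end{equation}
with $f_0=1-x-(k-1)y$ and $x(0)=y(0)=x_1$. This system is competitive, so its flow preserves the order ``larger $x$, smaller $y$''~\cite[Chapter 3]{smith}. Initially $\dot x>0>\dot y$. Comparing the solution with its time shifts shows that $x$ never decreases and $y$ never increases. The solution moves away from the jump, so tracking continues after it leaves $U$.

The solution converges to a fixed point. There $y<x_0$, since otherwise $\dot y/y\le g(x_0)-r-\lambda'<0$. By Proposition~\ref{prop}, the limit has $x=f_{\max}$. The lead $x-y$ exceeds $\Delta$ after a finite time, and any larger time serves as $T'$. Letting $\eta\to0$ proves the bound in part (a).

For $k=2$, the argument also applies when the worse option leads. Lemma~\ref{lem} then gives the matching lower bound on $1-P$. It also shows that neither option leads by $\ell$ with probability only $O(\eta)+o(1)$, which gives the statement about $\tau$.

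\medskip
\noindent\textbf{Sensitivity.} Along the symmetric trajectory $m\le\hat m$ and $g(m)\ge r$, so $b\ge4r/\hat m$. The Cauchy--Schwarz inequality gives
\[
S(T)^2\le\int_0^T\frac{dt}b\le\frac{\hat mT}{4r}.
\]

For large $T$, take $x_0=\hat m-1/T$. Solve Eq.~\eqref{eq:m} with the sloping part of the ramp continued up to $\hat m$, and put $x_1=m(T)$. Equation~\eqref{eq:range} holds because $g(x_0)=r+O(1/T)$ and $\dot m(T)>0$. Without inhibition, $m$ approaches $\hat m$ exponentially, so it reaches $x_0$ at a time $t_0=O(\ln T)$.

By Eq.~\eqref{eq:w}, $w$ increases on $[0,t_0]$ and equals a constant $w_0$ on $[t_0,T]$. On the latter interval $b=4r/\hat m+O(1/T)$. Also, $W^2B$ is bounded on $[0,1]$, $b$ is bounded on $[1,t_0]$, and $w_0\ge w(1)$. Hence
\[
\mu(T)\ge w_0(T-t_0),\qquad V(T)\le w_0^2\,[4rT/\hat m+O(\ln T)],
\]
which proves Eq.~\eqref{eq:frontier}.

As $T\to\infty$, we have $s^c\to0$ uniformly and $x_1\to\hat m$. On bounded intervals, the solutions of Eq.~\eqref{eq:frozen} converge to the solution with $s^c=0$ that starts at $(\hat m,\hat m)$. This solution is also monotone. By the computation in Proposition~\ref{prop}, its limit is $(f_{\max},y(f_{\max}))$. Its lead exceeds $\Delta$ at a finite time, so $T'$ can be chosen independently of $T$. \qed

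\subsection{Lower bound for arbitrary protocols}

We prove Theorem~\ref{th:limit}. Under any protocol, the committed fraction $v=f_1+f_2$ has drift at most $v\,[g(v/2)-\min_\alpha r_\alpha]$. Fix $\eta>0$. The drift is eventually negative for $v\ge2\hat m+\eta/2$. By Eq.~\eqref{eq:line}, $v<2\hat m+\eta$ on $[0,T]$ outside a negligible event. The total time that bees spend committed is then below $D=(2\hat m+\eta)NT$.

Consider an observer who sees the protocol's randomness and every transition, including its cause. Observation stops at time $T$, or earlier if the total committed time reaches $D$. Any remainder of $D$ is spent watching an independent Poisson process with the abandonment rate of site~1. Outside a negligible event, this observer can reproduce the swarm's choice.

Label the two assignments of qualities by $\pm$, and let $\Lambda=\ln(d\mathrm P_+/d\mathrm P_-)$ be the log-likelihood ratio of the observations. Only the abandonment intensities differ between the assignments. Let $D_\alpha$ be the time of exposure to site $\alpha$, so that $D_1+D_2=D$. The change-of-intensity formula for point processes~\cite[Chapter VI]{bremaud} gives
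\[
\mathrm E_+e^{-z\Lambda}=\widetilde{\mathrm E}\exp\sum_{\alpha}D_\alpha\bigl[(r^+_\alpha)^{1-z}(r^-_\alpha)^z-(1-z)r_\alpha^+-zr_\alpha^-\bigr],
\]
where $\widetilde{\mathrm E}$ refers to abandonment rates $(r^+_\alpha)^{1-z}(r^-_\alpha)^z$. Both brackets equal $-z(1-z)\delta^2/(2r)+o(\delta^2)$. Therefore
\[
\ln\mathrm E_+e^{-z\Lambda}=-z(1-z)J/2+o(\theta^2),\qquad J=(2\hat m+\eta)T\theta^2/r .
\]
By Eq.~\eqref{eq:tail}, $\mathrm P_+(\Lambda\le0)=\Phi(-(1+o(1))\sqrt J/2)$. The same holds for $\mathrm P_-(\Lambda>0)$. By the Neyman--Pearson lemma, no test has a smaller average error than the one based on the sign of $\Lambda$. Letting $\eta\to0$ completes the proof. \qed

\subsection{Evaluation of the example}

Here $k=2$, $\gamma=0.04$, $\lambda=0.6$, $\lambda'=1$ and $r=0.1$. Both for the linear response and below a step, $A=0.5-1.2m$.

\medskip
\noindent\textbf{Linear response.} We have $F=0.04+0.42m-2.2m^2$, $B=0.08+1.24m-0.4m^2$ and $m^*<0.261$. For any polynomial $Q(m)$, integration of $d(WQ)/dt$ and $d(W^2Q)/dt$ gives
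\[
\mu-Q(0)=\int_0^\infty W\,[FQ'-AQ+m]\,dt,\qquad V-Q(0)=\int_0^\infty W^2\,[FQ'-2AQ+B]\,dt .
\]
The following choices give brackets of constant sign on $[0,0.261]$.
\begin{center}
\begin{tabular}{lll}
$Q$ & bracket & bound\\ \hline
$0.32+4m$ & $1.064m-4m^2$ & $\mu\ge0.32$\\
$0.46+5.3m-6m^2$ & $-0.018+0.648m-7.34m^2+19.2m^3$ & $\mu\le0.46$\\
$0.196+2.9m$ & $0.0284m+0.18m^2$ & $V\ge0.196$\\
$0.21+3.25m$ & $-0.141m+0.25m^2$ & $V\le0.21$
\end{tabular}
\end{center}
Hence $0.69<S_{\rm lin}<1.04$.

\medskip
\noindent\textbf{Step response.} Below the threshold, $\dot W=-0.5W+1.2w$ and $\dot w=0.04W-0.08w$, with $W(0)=1$ and $w(0)=0$. This linear system has exponents $(-0.58\pm\sqrt{0.3684})/2$. The time $T$ solves $w/W=x_1$, and $W^2B=0.08W^2+1.24Ww-2.4w^2$, so all integrals are elementary. They give $(T,\mu,V)\approx(4.59,\,0.2084,\,0.1587)$ for $x_1=0.3$, and $(9.63,\,0.5672,\,0.1946)$ for $x_1=0.42$. Both thresholds satisfy Eq.~\eqref{eq:range}.

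\section*{Data and code availability}
The results are analytical. No data, simulations or code were used.

\end{document}
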